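# Nonlinear vibration localisation in arbitrary networks of coupled oscillators with clearances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a harmonically driven network of $N$ weakly coupled oscillators with elastic stoppers has at least $2^N$ stable periodic responses, one for each choice of the oscillators that reach their stoppers. The result is uniform in $N$, in the coupling graph and in the mistuning. The forcing threshold is explicit and asymptotically sharp. The coupling may be as large as the square root of the damping, and this order is optimal. A second theorem, without a small parameter, gives explicit conditions for stable localisation on one oscillator. They hold for the published two-beam model and for rings of every size with the same parameters.

## 1 Introduction

Vibration that concentrates in a few sectors of a bladed disk shortens its fatigue life. In linear structures the usual cause is mistuning [1]. Nonlinearity can produce the same effect in a perfectly symmetric structure. Fontanela et al. [2] showed this for two weakly coupled beams with stoppers. By harmonic balance and by experiment they found four coexisting stable responses, two of them localised. They left open the vibration levels required, the behaviour of larger systems, and the interaction with mistuning.

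Localised states were later computed and measured in a cyclic chain with clearances [3], and they had been computed for Duffing rings [4]. Chains with rigid impacts have exact localised solutions, whose stability is found by evaluating a monodromy matrix [5, 6].

Two general rigorous approaches exist.

- Continuation from zero coupling [7–9] gives stable localised states at fixed damping $c$ and fixed forcing. An argument that uses only the size of the coupling must keep it within the stability margin of the uncoupled states, which is at most $c/2$. In the model of [2], however, the coupling is $10c$.
- Melnikov theory [10, 11] perturbs a given conservative orbit of a smooth system. Its stability theorem assumes that this orbit is spectrally stable with distinct non-trivial multipliers, and its range of validity depends on the orbit.

This paper addresses the three questions of [2] for the piecewise linear equations themselves, without averaging or truncation. Theorem 1 identifies a forcing threshold. For identical oscillators, no periodic contact occurs below it, and all $2^N$ contact patterns are stable just above it. This holds for couplings up to order $\sqrt c$ and can fail beyond that order. Theorem 2 treats one contacting oscillator at finite coupling. It yields a proof of the four states of [2] at the published parameters and extends them to all rings.

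Several ingredients are known. The leading-order threshold is the energy balance of a single oscillator [10]. Damping is removed from the variational equation as in [12]. The multiplier count adapts Bott's index function [13] and Aubry's band analysis [14]. The influence of relative phases on stability, also across a quiet site, is known for conservative lattices [15, 16]. Higher harmonics are eliminated by contraction as in [17].

Section 2 introduces the model and treats all contact patterns. Section 3 treats finite coupling, and Section 4 summarises the findings and their limits.

## 2 Analytical model

### 2.1 Description of the network

We consider $N$ unit masses governed by

$$\ddot x_i+c\dot x_i+\alpha_i^2x_i+\kappa_i d_i(x_i)=\sum_j k_{ij}x_j+F\cos\omega t. \tag{1}$$

Here $c,F>0$, $k_{ij}=k_{ji}\ge0$ and $k_{ii}=0$. The stoppers have stiffness $\kappa_i$ and gap $s_i$, with

$$d_i(x)=x-\operatorname{sat}_i(x),\qquad \operatorname{sat}_i(x)=\max\{-s_i,\min\{s_i,x\}\}.$$

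The coefficient $\alpha_i^2$ is the ground stiffness plus $\sum_jk_{ij}$. We write

$$K=\operatorname{diag}(\alpha_i^2)-(k_{ij}),\qquad \beta_i^2=\alpha_i^2+\kappa_i,\qquad \varepsilon=\max_i\sum_jk_{ij},$$

and assume that $K-c^2/4$ is positive definite.

The model of [2] is the case $N=2$, $k_{12}=k_c$, $\alpha_i^2=k_l+k_c$, $\kappa_i=k_{nl}$. Its base amplitude $Y_0$ gives $F=Y_0(k_l^2+c^2\omega^2)^{1/2}$.

A *response* is a solution of period $T=2\pi/\omega$. Its *contact set* is $\{i:\max_t|x_i|>s_i\}$. The response of the system without stoppers is denoted by $x^{\rm lin}$. A response is *stable with rate $c/2$* if it is exponentially stable and all its Floquet multipliers have modulus $e^{-cT/2}$. By Liouville's formula, no faster rate is possible.

### 2.2 Analytical tools

We use $\langle v,w\rangle=\frac2T\int_0^T\bar v\cdot w\,dt$ and the associated norm $\|\cdot\|$. A function is *antiperiodic* if $v(t+T/2)=-v(t)$. In the lemmas and in the proofs of the theorems, time is scaled so that $\omega=1$.

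Call a response *regular* if each equality $|x_i|=s_i$ holds only finitely often per period. Let $\chi_i$ be the indicator of $|x_i|>s_i$. The remainder $d_i(x_i+w_i)-d_i(x_i)-\chi_iw_i$ is bounded by $|w_i|$ and vanishes unless $\big||x_i|-s_i\big|\le|w_i|$. At a regular response its integral is therefore $o(\|w\|_\infty)$. Hence the period map is differentiable there, with variational equation

$$\ddot w+c\dot w+(K+\operatorname{diag}(\kappa_i\chi_i))w=0,$$

and multipliers inside the unit circle imply exponential stability. The substitution $w=e^{-ct/2}v$ gives

$$\ddot v+V(t)v=0,\qquad V=K+\operatorname{diag}(\kappa_i\chi_i)-c^2/4. \tag{2}$$

For an antiperiodic response, $V$ has period $\pi$. For $0\le\nu\le1$ we consider the form

$$Q(v)=\|\dot v\|^2-\langle v,Vv\rangle\quad\text{on}\quad\mathcal H_\nu=\{v\in H^1_{\rm loc}(\mathbb R,\mathbb C^N):v(t+\pi)=-e^{\mathrm i\pi\nu}v(t)\}.$$

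The elements of $\mathcal H_\nu$ are series $\sum_{n\text{ odd}}\hat v_ne^{\mathrm i(n+\nu)t}$. The eigenvalues $\lambda_1(\nu)\le\lambda_2(\nu)\le\dots$ of $Q$ are continuous in $\nu$.

**Lemma 1.** *Let $x$ be a regular antiperiodic response. Suppose that, for some $1\le m\le N$ and $\nu_*\in(0,1)$,*

1. *$Q$ is negative definite on a subspace of $\mathcal H_0$ of dimension $2m$;*
2. *$Q$ is positive definite on a subspace of $\mathcal H_{\nu_*}$ of codimension $m$.*

*Then $x$ is stable with rate $c/2$.*

*Proof.* By the min–max principle, $\lambda_{2m}(0)<0<\lambda_{m+1}(\nu_*)$. Constant vectors lie in $\mathcal H_1$ and $Q$ is negative on them, so $\lambda_N(1)<0$.

Thus $\lambda_\ell$ has a zero in $(0,\nu_*)$ for $m<\ell\le2m$, and a zero in $(\nu_*,1)$ for $m<\ell\le N$. These are $N$ zeros in total. Zeros at the same $\nu$ give independent eigenfunctions, and different $\nu$ give different half-period multipliers $-e^{\mathrm i\pi\nu}$.

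We obtain $N$ independent solutions of (2) with multipliers on the open lower half of the unit circle. Their conjugates supply the other $N$. Undoing the substitution multiplies each full-period multiplier by $e^{-cT/2}$. ∎

### 2.3 Modal analysis of the free conservative oscillator

Consider $\ddot p+\alpha^2p+\kappa d(p)=0$. Motions without contact have frequency $\alpha$. A motion that meets the stopper with speed $v>0$ has quarter period $t_1+t_2$, where

$$t_1=\frac1\beta\arctan\frac{\beta v}{\alpha^2s},\qquad t_2=\frac1\alpha\arctan\frac{\alpha s}{v}$$

are the times in and out of contact. Since

$$\frac{d(t_1+t_2)}{dv}=\frac{s}{\alpha^2s^2+\beta^2v^2/\alpha^2}-\frac{s}{\alpha^2s^2+v^2}<0,$$

the frequency increases strictly from $\alpha$ to $\beta$. For $\alpha<\omega<\beta$ there is therefore exactly one motion $p$ of frequency $\omega$ with its maximum at $t=0$. It is even and antiperiodic. Define

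$$\hat p=\langle p,\cos\omega t\rangle>0,\qquad \rho=\frac{\|\dot p\|^2}{\omega\hat p}.$$

Integration over the two sinusoidal pieces gives

$$\rho=\frac{(\omega^2-\alpha^2)(\beta^2-\omega^2)\left[(v^2+\alpha^4s^2/\beta^2)t_1+(v^2+\alpha^2s^2)t_2+\kappa sv/\beta^2\right]}{2\kappa\,(\omega v\cos\omega t_1-\alpha^2s\sin\omega t_1)}. \tag{3}$$

The proofs use only the definition of $\rho$.

Fix $\omega$ and a compact set $\mathcal P$ of positive triples $(\alpha,\kappa,s)$ with $\alpha<\omega<\beta$. In the rest of Section 2, the positive constants $C,\gamma$ and those in $O(\cdot)$ depend only on $\omega$ and $\mathcal P$. Uniformity over $\mathcal P$ follows because $p\in C^2$ and its contact indicator $\chi^0\in L^1$ depend continuously on the parameters.

The motion $p$ crosses $\pm s$ with non-zero speed. Hence, for $\|u\|_\infty,\|\tilde u\|_\infty\le\zeta$,

$$\|d(p+u)-d(p+\tilde u)-\chi^0(u-\tilde u)\|_{L^1}\le C\zeta\|u-\tilde u\|_\infty. \tag{4}$$

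We need the following facts about a scalar Hill operator with a piecewise continuous $\pi$-periodic potential [18, Chs. 2–3]. Let $D(\lambda)$ be the trace of its monodromy matrix over $\pi$.

- An antiperiodic eigenfunction with exactly one zero in $[0,\pi)$ belongs to $\lambda_1(0)$ or $\lambda_2(0)$.
- $\lambda_2(\nu)>\lambda_2(0)$ for $0<\nu<1$.
- If $\lambda_1(0)<\lambda_2(0)$, then $D=-2$ and $D'>0$ at $\lambda_2(0)$.

**Lemma 2.** *Let $\mathcal L=\partial_t^2+\alpha^2+\kappa\chi^0$.*

*(i) The operator $-\mathcal L$ has $\lambda_1(0)<\lambda_2(0)=0$. Its kernel on $2\pi$-periodic functions is spanned by $\dot p$, and $\|u\|_{C^1}\le C\|\mathcal Lu\|_{L^1}$ for $u\perp\dot p$.*

*(ii) For any two oscillators, $\langle\dot p_i,\dot p_j(\cdot+\psi)\rangle\ge0$ when $|\psi|\le\pi/2$. On this interval $G_{ij}(\psi)=\langle\dot p_i,p_j(\cdot+\psi)\rangle$ satisfies $\psi G_{ij}(\psi)\ge0$.*

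*Proof.* (i) We have $\mathcal L\dot p=0$, and $\dot p$ has one zero in $[0,\pi)$. Also $\langle p,-\mathcal Lp\rangle=-\kappa s\langle\chi^0,|p|\rangle<0$. Hence $\lambda_1(0)<0=\lambda_2(0)$. Both half-period multipliers equal $-1$, so there is no non-zero $\pi$-periodic solution. This determines the kernel, and the estimate follows from the Fredholm alternative.

(ii) The function $f_i=-\dot p_i(\cdot+\pi/2)$ is even, antiperiodic, non-increasing on $[0,\pi]$ and non-negative on $[0,\pi/2]$. For $0\le\psi\le\pi/2$ the first inner product equals

$$\frac2\pi\int_0^{\pi/2}f_i(t)\,[f_j(|t-\psi|)-f_j(\pi-t-\psi)]\,dt.$$

This is non-negative because $|t-\psi|\le\pi-t-\psi$. The inner product is even in $\psi$ and equals $G_{ij}'$. Finally, $G_{ij}(0)=0$ by parity. ∎

### 2.4 Forced response

**Theorem 1.** *There is a constant $C_*$, depending only on $\omega$ and $\mathcal P$, such that the following holds for every $N$ and every network (1) with $(\alpha_i,\kappa_i,s_i)\in\mathcal P$ and $\delta:=\varepsilon+c+F\le1/C_*$.*

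*(a) Let $S$ be any non-empty set of oscillators. If*

$$F\ge c\max_{i\in S}\rho_i+C_*\delta^2, \tag{5}$$

*there is a response with contact set $S$ that is stable with rate $c/2$. For $i\in S$, $x_i$ lies within $C_*\delta$ of a time shift of $p_i$. At graph distance $\ell\ge1$ from $S$, $\|x_i-x_i^{\rm lin}\|_\infty\le C_*(C_*\varepsilon)^\ell$.*

*For (b) and (c), assume also that $\beta<2\omega$ on $\mathcal P$.*

*(b) If $F<(1-C_*\delta)\,c\min_i\rho_i$, then $x^{\rm lin}$ is the only response.*

*(c) Consider a ring of four identical oscillators with equal coupling springs. For every $\Lambda>0$ there is $\Lambda'$ such that, if $F\le\Lambda c$ and $\Lambda'\sqrt c\le\varepsilon\le1/\Lambda'$, every response with contact set $\{1,3\}$ has a Floquet multiplier larger than one.*

The linear response is stable and has no contact. Thus (5) for the set of all oscillators gives at least $2^N$ stable responses. The mistuning is limited only by $\mathcal P$ and need not be small. The extra assumption in (b) and (c) is automatic if $\kappa\le3\alpha^2$, as in [2].

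For identical oscillators, let $F=\Lambda c$ with $c$ and $\varepsilon$ small. If $\Lambda<\rho$, there is no periodic contact. If $\Lambda>\rho$, every pattern is stable for $\varepsilon$ up to a constant times $\sqrt c$. By (c), this range cannot be extended to a larger order, and $\delta^2$ in (5) cannot be replaced by $o(\delta^2)$.

In the proofs we write (1) as

$$\ddot x_i+\alpha_i^2x_i+\kappa_id_i(x_i)=r_i,\qquad r_i=F\cos t-c\dot x_i+\sum_jk_{ij}x_j. \tag{6}$$

**Proof of (a): existence.** For $i\notin S$, replace $p_i$ and $\chi_i^0$ by zero and set $\phi_i=0$. Then $\mathcal L_i=\partial_t^2+\alpha_i^2$ is invertible. We seek $x_i=(p_i+u_i)(\cdot-\phi_i)$ with $u_i$ antiperiodic. Equation (6) becomes

$$\mathcal L_iu_i=R_i:=r_i(\cdot+\phi_i)-\kappa_i[d_i(p_i+u_i)-d_i(p_i)-\chi_i^0u_i].$$

Let $\mathcal L_i^+R_i$ be the solution orthogonal to $\dot p_i$ obtained after removing the component of $R_i$ along $\dot p_i$. If all $\|u_i\|_{C^1}\le C_0\delta\le1$, then (4) and Lemma 2(i) give

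$$\|\mathcal L_i^+R_i\|_{C^1}\le C\delta+C(C_0\delta)^2.$$

Fix $C_0$ so that this is at most $C_0\delta$ for small $\delta$.

For $i\in S$ we must also make $M_i=\langle\dot p_i,R_i\rangle$ vanish. By (4),

$$M_i=\hat p_i(F\sin\phi_i-c\rho_i)+\sum_{j\in S}k_{ij}G_{ij}(\phi_i-\phi_j)+O(\delta^2). \tag{7}$$

The coupling sum may be much larger than $F$, so we use its sign instead of its size.

Choose $C_1$ so that $\hat p_iC_1\delta^2$ exceeds the error in (7). Let $\rho_+$ and $\rho_-$ be the largest and smallest $\rho_i$ on $S$. Define $\phi_\pm\in(-\pi/2,\pi/2)$ by

$$F\sin\phi_\pm=c\rho_\pm\pm C_1\delta^2,$$

which is possible by (5) if $C_*>C_1$.

We have $0<\phi_+-\phi_-\le\pi/2$. This is clear if $\phi_-\ge0$. Otherwise $c\rho_+\le Cc\rho_-\le CC_1\delta^2$, and (5) gives $|\phi_\pm|\le\pi/4$ for large $C_*$.

Let the phases on $S$ lie in $[\phi_-,\phi_+]$. By (7) and Lemma 2(ii),

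$$\phi_i=\phi_+\ \Rightarrow\ M_i>0,\qquad \phi_i=\phi_-\ \Rightarrow\ M_i<0. \tag{8}$$

Map $u_i$ to $\mathcal L_i^+R_i$, and map $\phi_i$ to the point of $[\phi_-,\phi_+]$ nearest to $\phi_i-M_i$. This is a continuous self-map of a closed convex set. It is compact because the new $u_i$ are bounded in $W^{2,\infty}$. Schauder's theorem gives a fixed point. By (8) its phases are interior, so all $M_i$ vanish and $x$ solves (1).

Closeness in $C^1$ shows that $x$ is regular and has contact set $S$. For $i\in S$ we also have

$$F\cos\phi_i\ge F-F|\sin\phi_i|\ge(C_*-C_1)\delta^2. \tag{9}$$

Outside $S$, the difference $y=x-x^{\rm lin}$ solves $\ddot y_i+c\dot y_i+\alpha_i^2y_i=\sum_jk_{ij}y_j$. Its maximum over distances at least $\ell$ is therefore at most $C\varepsilon$ times its maximum over distances at least $\ell-1$. This gives the decay estimate.

**Proof of (a): stability.** We apply Lemma 1 with $m=|S|$. Put $q_i(v,w)=\langle\dot v,\dot w\rangle-\langle v,(\alpha_i^2+\kappa_i\chi_i)w\rangle$, so that

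$$Q(v)=\sum_iq_i(v_i,v_i)+\sum_{i,j}k_{ij}\langle v_i,v_j\rangle+\tfrac{c^2}4\|v\|^2.$$

For antiperiodic $w$, equation (6) and its derivative give

$$q_i(x_i,w)=-\langle r_i+\kappa_is_i\chi_i\operatorname{sgn}x_i,w\rangle,\qquad q_i(\dot x_i,w)=-\langle\dot r_i,w\rangle. \tag{10}$$

Take $v_i=a_i\dot x_i+b_ix_i$ on $S$, with real coefficients, and $v_i=0$ elsewhere. We have $\|r_i\|_{C^1}=O(\delta)$, and the matrix $(k_{ij})$ has Euclidean operator norm at most $\varepsilon$. By (10), the terms of $Q(v)$ quadratic in $b$ are at most $-\gamma|b|^2$, and the mixed terms are at most $C\delta|a||b|$. The terms quadratic in $a$ are exactly

$$-F\sum_{i\in S}a_i^2\langle x_i,\cos t\rangle-\frac12\sum_{i,j\in S}k_{ij}(a_i-a_j)^2\langle\dot x_i,\dot x_j\rangle-\sum_{i\in S,\,j\notin S}k_{ij}a_i^2\langle\dot x_i,\dot x_j\rangle+\frac{c^2}4\sum_{i\in S}a_i^2\|\dot x_i\|^2.$$

In the first sum, $\langle x_i,\cos t\rangle=\hat p_i\cos\phi_i+O(\delta)$. In the second, $\langle\dot x_i,\dot x_j\rangle\ge-C\delta$ by Lemma 2(ii). In the third, $\dot x_j=O(\delta)$. With (9),

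$$Q(v)\le-[\gamma(C_*-C_1)-C]\,\delta^2|a|^2+C\delta|a||b|-\gamma|b|^2.$$

This is negative definite for large $C_*$. Since $Q$ is real on $\mathcal H_0$, condition 1 follows.

For condition 2, fix $\nu_*>0$ with $1-\nu_*>\max_{\mathcal P}\alpha$. Consider on $\mathcal H_{\nu_*}$ the forms of the operators $-\mathcal L_i$, shifted by $\phi_i$. For $i\notin S$, Fourier series bound the form below by $\gamma\|v_i\|_{H^1}^2$. For $i\in S$, the same bound holds orthogonally to the first eigenfunction, since $\lambda_2(\nu_*)>\lambda_2(0)=0$.

The indicators $\chi_i$ and $\chi_i^0(\cdot-\phi_i)$ differ on a set of measure $O(\delta)$. Hence $Q$ differs from the sum of these forms by at most $C\delta\sum_i\|v_i\|_{H^1}^2$. Condition 2 follows for small $\delta$. ∎

**Proof of (b).** Let $x$ be any response. It satisfies $\ddot x_i+\beta_i^2x_i=\kappa_i\operatorname{sat}_i(x_i)+r_i$ with $1<\beta_i<2$. Therefore

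$$\max_i\|x_i\|_{C^1}\le C\big(1+\delta\max_i\|x_i\|_{C^1}\big),$$

so $x_i=O(1)$ in $C^2$ and $r_i=O(\delta)$.

By Section 2.3, the only free motions of period $2\pi$ are zero and the shifts of $p_i$. By the Arzelà–Ascoli theorem, $x_i$ is $C^1$-close to one of them, uniformly as $\delta\to0$.

For $i$ in the contact set $S$, choose the nearest shift in $L^2$. Then $x_i=(p_i+u_i)(\cdot-\phi_i)$ with $u_i\perp\dot p_i$ and $u_i$ small in $C^1$. Lemma 2(i) and (4) give $\|u_i\|_{C^1}\le C\delta+C\|u_i\|_{C^1}^2$. Hence $\|u_i\|_{C^1}=O(\delta)$.

Multiply the equation for $y=x-x^{\rm lin}$ by $\dot y$ and use $\langle d_i(x_i),\dot x_i\rangle=0$. This gives

$$c\|\dot y\|^2=\sum_{i\in S}\kappa_i\langle d_i(x_i),\dot x_i^{\rm lin}\rangle.$$

Here $\dot x_i^{\rm lin}=F\sin t/(1-\alpha_i^2)+O(F\delta)$ and $\kappa_i\langle d_i(p_i),\cos t\rangle=(1-\alpha_i^2)\hat p_i$. Keeping only the terms $i\in S$ on the left, we obtain

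$$c\sum_{i\in S}\rho_i\hat p_i\le F\sum_{i\in S}\hat p_i\sin\phi_i+C\delta(c+F)|S|. \tag{11}$$

If $S\ne\emptyset$, this forces $F\ge(1-C\delta)\,c\min_i\rho_i$. ∎

**Proof of (c).** Suppose the statement fails. Then there is a sequence of counterexamples with coupling $k=\varepsilon/2\to0$, $c=o(k^2)$ and $F\le\Lambda c$. We may assume that the oscillator parameters converge.

As in (b), $x_i=X_i(\cdot-\phi_i)$ for $i=1,3$, where $X_i=p+u_i$, $u_i\perp\dot p$ and $\|u_i\|_{C^1}=O(k)$. Oscillators 2 and 4 obey the same damped linear equation, so $x_2=x_4$. Oscillators 1 and 3 are therefore driven by the same force,

$$g=2kx_2+F\cos t=-2k^2[P(\cdot-\phi_1)+P(\cdot-\phi_3)]+o(k^2)\quad\text{in }C^1.$$

Here $P$ is the periodic solution of $\ddot P+\alpha^2P=-p$. Put $g_i=g(\cdot+\phi_i)$ and $\psi=\phi_1-\phi_3\in[-\pi,\pi]$. The energy balances are

$$\langle\dot X_i,g_i\rangle=c\|\dot X_i\|^2,\qquad i=1,3. \tag{12}$$

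*Step 1: $\psi\to0$.* Write $p=\sum_{n\text{ odd}}a_n\cos nt$. Equation (12) implies

$$\Gamma(\psi):=\langle\dot p,P(\cdot+\psi)\rangle=\sum_{n\text{ odd}}\frac{na_n^2}{n^2-\alpha^2}\sin n\psi\to0.$$

The free equation gives $\|\dot p\|^2\le\beta^2\|p\|^2\le4\|p\|^2$, so $\sum_{n\ge3}a_n^2\le\frac35a_1^2$. With $|\sin n\psi|\le n|\sin\psi|$ this yields

$$|\Gamma(\psi)|\ge\frac{2a_1^2}{5(1-\alpha^2)}|\sin\psi|.$$

Thus $\sin\psi\to0$. By (11), $\sin\phi_1+\sin\phi_3\ge2\rho/\Lambda-o(1)$, which excludes the limits $\pm\pi$. Hence $\psi\to0$, and $g_i=-4k^2P+o(k^2)$ in $C^1$.

*Step 2: $x_1=x_3$.* Subtract the equations for $X_1$ and $X_3$. Since $\|g_1-g_3\|_\infty\le Ck^2|\psi|$, Lemma 2(i) and (4) give $\|X_1-X_3\|_{C^1}\le Ck^2|\psi|$. Subtracting the balances (12) then gives $\langle\dot X_1,g_1-g_3\rangle=O(k^4|\psi|)$.

On the other hand, $g_1-g_3=\int_0^\psi\dot g_3(\cdot+\tau)\,d\tau$. The same inner product therefore equals $\psi\,[-4k^2\Gamma'(0)+o(k^2)]$, and $\Gamma'(0)>0$. So eventually $\psi=0$ and $X_1=X_3$.

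*Step 3: instability.* Perturbations of the form $(v,0,-v,0)$ now decouple in (2). They satisfy $Hv=-\frac{c^2}4v$, where $H=-\partial_t^2-\alpha^2-\kappa\chi$ and $\chi$ is the contact indicator of $X_1$.

Let $\Delta(\lambda)$ be the trace of the monodromy matrix of $Hv=\lambda v$ over $2\pi$. Since $\chi\to\chi^0$ in $L^1$, $\Delta$ converges to $D^2-2$ locally uniformly, together with its derivative. At $\lambda=0$ this limit has value 2 and negative slope. Hence $\Delta'\le-\gamma$ near zero, and $H$ has a simple periodic eigenvalue $\mu\to0$ with an eigenfunction $e\to\dot p$.

From $H\dot X_1=-\dot g_1+c\ddot X_1$ we get

$$\mu\langle e,\dot X_1\rangle=4k^2\Gamma'(0)+o(k^2).$$

Thus $\mu\ge\gamma k^2$. Since $\Delta(\mu)=2$, it follows that $\Delta(-c^2/4)\ge2+\gamma k^2$, with a new $\gamma$. Equation (2) then has a multiplier of at least $1+\sqrt\gamma\,k$. The damped system has one of at least $e^{-\pi c}(1+\sqrt\gamma\,k)>1$, a contradiction. ∎

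## 3 Investigation at finite coupling

### 3.1 Setup and explicit criterion

We now drop the smallness assumptions and seek a response with contact set $\{1\}$. Write $\kappa=\kappa_1$, $s=s_1$, and let $e_1$ be the first unit vector. Define $z,U\in\mathbb C^N$ and $Z\in\mathbb C$ by

$$(K-\omega^2+\mathrm ic\omega)z=F\mathbf 1,\qquad (K-\omega^2+\mathrm ic\omega)U=Ze_1,\qquad U_1=1.$$

Thus $z$ is the linear response amplitude and $Z$ is the dynamic stiffness at mass 1. The force needed to hold that mass at rest has amplitude $F_b=|z_1Z|$.

Let $\omega_0^2$ and $\Omega^2$ be the largest eigenvalues of $K$ and $K+\kappa e_1e_1^{\mathsf T}$. Set

$$\vartheta=\arctan\frac c{4\omega},\qquad B=\operatorname{Re}\big[e^{\mathrm i\vartheta}(Z+\kappa)\big],\qquad \bar A=\frac{4\kappa s}{\pi B},\qquad \eta=\frac{3\sqrt2\,\kappa s}{9\omega^2-\Omega^2}.$$

**Theorem 2.** *Suppose that*

- *(H1) $2\omega>\omega_0+\Omega$ and $B>0$;*
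- *(H2) $F_b\cos\vartheta>c\omega\,(|U|^2\bar A+\eta^2/s)$;*
- *(H3) $|z_j-z_1U_j|+|U_j|(\bar A+F_b/B)+\eta/2<s_j$ for all $j\ne1$;*
- *(H4) $F<\alpha_1^2s-\sum_jk_{1j}s_j$.*

*Then (1) has a response with contact set $\{1\}$ that is stable with rate $c/2$.*

*Proof.* Take $\omega=1$. By (H1), $\omega_0<1$ and $\kappa\le\Omega^2<4$. From $Z=U^*(K-1+\mathrm ic)U$ we get $\operatorname{Re}Z<0$ and $\operatorname{Im}Z=c|U|^2$. We first ignore the stoppers of the masses $j\ne1$.

*Higher harmonics.* For $A\ge0$, let $y=\operatorname{Re}(AUe^{\mathrm it})+h$, where $h$ contains only odd harmonics $n\ge3$. With $\Pi$ the projection onto these harmonics, we require

$$\ddot h+c\dot h+(K+\kappa e_1e_1^{\mathsf T})h=\kappa\,\Pi\operatorname{sat}_1(A\cos t+h_1)\,e_1.$$

On harmonic $n$, the inverse of the left side has norm at most $1/(n^2-\Omega^2)$. Since $\kappa/(9-\Omega^2)<4/5$, the equation is a contraction in $L^2$. Its solution is unique, is continuous in $A$, and vanishes for $A\le s$.

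Using $\|\operatorname{sat}_1(y_1)\|\le\sqrt2s$ and $\sum_{n=3,5,\dots}n^{-2}<1/4$, we obtain

$$\|\dot h\|\le\eta,\qquad \|h_j\|_\infty\le\eta/2. \tag{13}$$

*First harmonic.* Let $\sigma(A)$ be the complex amplitude of the first harmonic of $\operatorname{sat}_1(y_1)$, so that $|\sigma|\le4s/\pi$. Then

$$\ddot y+c\dot y+Ky+\kappa d_1(y_1)e_1=\operatorname{Re}(\Phi e^{\mathrm it})e_1,\qquad \Phi(A)=(Z+\kappa)A-\kappa\sigma(A). \tag{14}$$

Multiplication by $\dot y$ gives

$$A\operatorname{Im}\Phi=c\|\dot y\|^2=c\,(A^2|U|^2+\|\dot h\|^2). \tag{15}$$

The function $\operatorname{Re}(e^{\mathrm i\vartheta}\Phi)$ is negative at $A=s$, where $\Phi=Zs$. It is also at least $B(A-\bar A)$. So it has a largest zero $A_*\in(s,\bar A]$. At this zero $|\Phi|=\operatorname{Im}\Phi/\cos\vartheta$, which is less than $F_b$ by (13), (15) and (H2).

Since $|\Phi|\ge B(A-\bar A)$, there is $A\in(A_*,\bar A+F_b/B]$ with $|\Phi(A)|=F_b$. Because $A>A_*$,

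$$\operatorname{Re}\Phi>\tfrac c4\operatorname{Im}\Phi. \tag{16}$$

Shift $y$ in time so that the force in (14) has complex amplitude $z_1Z$, and add $\operatorname{Re}[(z-z_1U)e^{\mathrm it}]$. The added term vanishes at mass 1. The sum $x$ satisfies $|x_j|<s_j$ for $j\ne1$, by (13) and (H3). It therefore solves (1).

Mass 1 does make contact, since otherwise (14) would be linear, forcing $h=0$ and $A\le s$. If $|x_1|=s$, then (1) and (H4) give $\ddot x_1\ne0$. Such times are therefore isolated, and $x$ is regular.

*Stability.* Undo the time shift, which does not affect the spectrum of $Q$. Using (14) as in (10), together with (15), we find

$$Q(\dot y)=-A\big(\operatorname{Re}\Phi-\tfrac c4\operatorname{Im}\Phi\big),\qquad Q(y,\dot y)=A\operatorname{Im}\Phi-c\|\dot y\|^2=0,$$

$$Q(y)=-A\operatorname{Re}\Phi-\kappa s\langle\chi_1,|y_1|\rangle+\tfrac{c^2}4\|y\|^2\le Q(\dot y).$$

The last step uses $\|y\|\le\|\dot y\|$. By (16), condition 1 of Lemma 1 holds with $m=1$.

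By (H1) there is $\nu_*\in(0,1)$ with $1-\nu_*>\omega_0$ and $1+\nu_*>\Omega$. Since $\chi_1\le1$, on $\mathcal H_{\nu_*}$ we have

$$Q(v)\ge2\sum_{n\text{ odd}}\hat v_n^*\big[(n+\nu_*)^2-K-\kappa e_1e_1^{\mathsf T}\big]\hat v_n.$$

The terms with $n\ne-1$ are positive definite. So is the term $n=-1$ under the single constraint $e_1^{\mathsf T}\hat v_{-1}=0$. This is condition 2. ∎

The coupling need not be weak compared with the ground stiffness. Fix any network with equal ground springs $k_l$ and equal gaps $s$, and fix $F<k_ls$. Let $\omega^2=\kappa/2\to\infty$ with $c\omega\to0$. Then $\Omega^2/\kappa\to1$, $B/\kappa\to1/2$, $U\to e_1$, $z\to0$, $F_b\to F$ and $\eta\to6\sqrt2s/7<2s$. Hence (H1)–(H4) eventually hold.

### 3.2 Results for two beams and for rings

We take the values of [2]: $k_l=k_{nl}=s=1$, $k_c=0.05$ and $c=0.005$. The two base amplitudes studied there are $0.025$ and $0.15$.

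**Corollary.** *Let $\omega=1.28$ and $0.025\le Y_0\le0.15$. The two-mass model, and every nearest-neighbour ring with $N\ge3$, has at least $N+2$ responses that are stable with rate $c/2$. They are the linear response, a homogeneous response with contact, and one localised response on each mass.*

*Proof.* We check Theorem 2 for the pair, for the ring, and for a single uncoupled mass. Write

$$K=\begin{pmatrix}K_{11}&-\mathbf k^{\mathsf T}\\-\mathbf k&K'\end{pmatrix},\qquad U=(1,U'),\qquad E=\omega^2-\lambda_{\max}(K').$$

Eliminating $U'$ gives

$$|U'|\le|\mathbf k|/E,\qquad 0\le\operatorname{Re}Z-(K_{11}-\omega^2)\le|\mathbf k|^2/E,\qquad \operatorname{Im}Z=c\omega|U|^2.$$

In all cases $\omega^2=1.6384$, $c\omega=0.0064$, $\vartheta<0.001$ and $\omega_0^2\le1.2$. The block form gives

$$\Omega^2\le1.65+\sqrt{0.45^2+0.005}<2.106.$$

Thus $\omega_0+\Omega<2.55<2\omega$ and $\eta<0.336$. Since $K\mathbf 1=\mathbf 1$, all $z_j$ are equal, with $1.566\,Y_0\le|z_j|\le1.567\,Y_0$. Substitution gives the following bounds, rounded outwards.

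| | single mass | pair | ring |
|---|---|---|---|
| $K_{11}$ | 1 | 1.05 | 1.1 |
| $\lvert\mathbf k\rvert^2$ | 0 | 0.0025 | 0.005 |
| $E\ge$ | – | 0.5884 | 0.4384 |
| $\lvert U'\rvert\le$ | 0 | 0.085 | 0.162 |
| $\lvert Z\rvert\in$ | [0.638, 0.639] | [0.584, 0.589] | [0.526, 0.539] |
| $B\ge$ | 0.361 | 0.411 | 0.461 |
| $\bar A\le$ | 3.53 | 3.10 | 2.77 |
| left side of (H2) $\ge$ | 0.0249 | 0.0228 | 0.0205 |
| right side of (H2) $\le$ | 0.0234 | 0.0208 | 0.0190 |
| $F_b\le$ | 0.151 | 0.139 | 0.127 |
| left side of (H3) $\le$ | – | 0.72 | 0.94 |

Condition (H4) reads $F<1$ and holds. Theorem 2 and symmetry give the $N$ localised responses. The linear response has amplitude below $0.24$, so it avoids the stoppers and is stable with rate $c/2$.

Let $\xi$ be the contact response of the single mass. Then $\xi\mathbf 1$ solves the network equations. The proof of Theorem 2 shows that the scalar form is negative definite on $\operatorname{span}(\xi,\dot\xi)$. Since $K\ge I$, the network form is negative definite on the product of $N$ copies of this space.

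For $\nu_*=1/2$, the network form is positive definite on $\{\hat v_{-1}=0\}$, because $K+I\le2.2<(3\omega/2)^2$. Lemma 1 applies with $m=N$. ∎

The margins do not depend on $N$, so the corollary holds on a frequency interval around $1.28$ common to all $N$. For $N=2$ it gives the four types of stable state reported in [2].

## 4 Summary, conclusions and outlook

Stable localisation by clearances extends from two identical oscillators to arbitrary weakly coupled, mistuned networks, and to every contact pattern. The required force is $c\rho$ to leading order, with $\rho$ given by (3). The admissible coupling is of order $\sqrt c$, independently of the size of the network.

This order has a simple origin. Direct coupling between contacting oscillators acts at order $\varepsilon$ and helps to hold their phases together. Coupling through a quiet oscillator acts at order $\varepsilon^2$ and pushes the phases apart. The excitation has to overcome only the second effect.

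The results have limits. The constant $C_*$ has not been evaluated, so at the parameters of [2] we claim $N+2$ stable states, not $2^N$. The non-existence statement concerns responses with the period of the excitation. The stability proofs use equal damping on all masses. Explicit constants for several contacting oscillators, unequal damping, and the global shape of the isolas are natural subjects for further work.

## References

1. M.P. Castanier, C. Pierre, Modeling and analysis of mistuned bladed disk vibration: current status and emerging directions. J. Propul. Power 22, 384 (2006).
2. F. Fontanela, A. Vizzaccaro, J. Auvray, B. Niedergesäß, A. Grolet, L. Salles, N. Hoffmann, Nonlinear vibration localisation in a symmetric system of two coupled beams. Nonlinear Dyn. 103, 3417 (2021).
3. B. Niedergesäß et al., Experimental observations of nonlinear vibration localization in a cyclic chain of weakly coupled nonlinear oscillators. J. Sound Vib. 497, 115952 (2021).
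4. A. Papangelo, F. Fontanela, A. Grolet, M. Ciavarella, N. Hoffmann, Multistability and localization in forced cyclic symmetric structures modelled by weakly-coupled Duffing oscillators. J. Sound Vib. 440, 202 (2019).
5. O.V. Gendelman, Exact solutions for discrete breathers in forced-damped chain. arXiv:1210.1085.
6. I. Grinberg, O.V. Gendelman, Discrete breathers and multi-breathers in finite vibro-impact chain. arXiv:1604.02296.
7. R.S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators. Nonlinearity 7, 1623 (1994).
8. J.-A. Sepulchre, R.S. MacKay, Localized oscillations in conservative or dissipative networks of weakly coupled autonomous oscillators. Nonlinearity 10, 679 (1997).
9. R.S. MacKay, J.-A. Sepulchre, Stability of discrete breathers. Physica D 119, 148 (1998).
10. M. Cenedese, G. Haller, How do conservative backbone curves perturb into forced responses? A Melnikov function analysis. arXiv:1908.00721.
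11. M. Cenedese, G. Haller, Stability of forced-damped response in mechanical systems from a Melnikov analysis. arXiv:2005.00444.
12. J.L. Marín, F. Falo, P.J. Martínez, L.M. Floría, Discrete breathers in dissipative lattices. Phys. Rev. E 63, 066603 (2001).
13. R. Bott, On the iteration of closed geodesics and the Sturm intersection theory. Commun. Pure Appl. Math. 9, 171 (1956).
14. S. Aubry, Breathers in nonlinear lattices: existence, linear stability and quantization. Physica D 103, 201 (1997).
15. J.F.R. Archilla, J. Cuevas, B. Sánchez-Rey, A. Alvarez, Demonstration of the stability or instability of multibreathers at low coupling. arXiv:nlin/0208014.
16. D. Pelinovsky, A. Sakovich, Multi-site breathers in Klein–Gordon lattices: stability, resonances and bifurcations. Nonlinearity 25, 3423 (2012).
17. A.I. Mees, A.R. Bergen, Describing functions revisited. IEEE Trans. Autom. Control 20, 473 (1975).
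18. M.S.P. Eastham, The Spectral Theory of Periodic Differential Equations. Scottish Academic Press (1973).
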